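\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\lrt}{\longrightarrow}
\newcommand{\op}{{\rm op}}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\repdim}{rep.dim}
\DeclareMathOperator{\gldim}{gl.dim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
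\newtheorem{setup}[theorem]{Setup}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{section}

\begin{document}

\title[Regular rings and representation dimension]{Regular Rings and the Representation Dimension of Higher Hereditary Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\La$ be an $n$-representation infinite algebra over a perfect field. Herschend, Iyama and Oppermann conjectured that $\repdim\La\geq n+2$, and proved this for $n=2$ and for $n$-representation tame algebras. We show that the inequality holds whenever a nonzero Hochschild cohomology class of degree $n$ is restricted from a von Neumann regular algebra. This condition can be pulled back along suitable algebra homomorphisms, so it applies to algebras whose preprojective algebra is not coherent. We deduce the conjecture, for every $n$, for the Beilinson algebra of each Koszul Artin--Schelter regular algebra that dominates a coherent one. This includes all those with anticommutative Koszul dual. We do not prove the conjecture in general.
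\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The representation dimension of a finite dimensional algebra $\La$ is the least global dimension of the endomorphism algebra of a generator-cogenerator. Auslander \cite{Au} introduced it and showed that it is at most two exactly when $\La$ has finite representation type. Iyama \cite{Iy} proved that it is always finite. Lower bounds turned out to be harder, and the first algebras of representation dimension greater than three were found by Rouquier \cite{Ro}.

In higher Auslander--Reiten theory, the role of hereditary algebras is taken by the $n$-representation finite and the $n$-representation infinite algebras. Herschend, Iyama and Oppermann \cite{HIO} observed that the former have representation dimension at most $n+1$. They conjectured that the latter satisfy
\begin{equation}\label{conj}
\repdim\La\geq n+2.
\end{equation}
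This would be a higher version of Auslander's theorem for these algebras. They proved \eqref{conj} for $n=2$, and for every $n$ when $\La$ is $n$-representation tame, that is, when its preprojective algebra is module-finite over a commutative noetherian ring.

Known lower bounds usually come from a family of modules. Oppermann \cite{Op} uses families over a commutative ring, see also \cite{KK}. Bergh and Oppermann \cite{BO} use noncommuting parameters to treat quantum complete intersections. In these arguments one finds a nonzero element in a high power of a ghost ideal, in the sense of \cite{Ch}.

The aim of this paper is to prove \eqref{conj} for algebras whose preprojective algebra has no good finiteness property. We keep Oppermann's idea of passing to the generic point of a family, but allow any von Neumann regular algebra as the generic point. Call a homomorphism $\La\to\La'$ \emph{$n$-dominant} if the restriction $\HH^n(\La',Y)\to\HH^n(\La,Y)$ is injective for every $\La'$-bimodule $Y$. Our main result, Theorem \ref{main}, says that \eqref{conj} holds if $\La$ has an $n$-dominant homomorphism to an $n$-representation infinite algebra whose preprojective algebra is graded coherent or has a regular localization. The identity is allowed, so the tame case of \cite{HIO} is included.

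We stress that this is a partial solution. We do not know whether every $n$-representation infinite algebra admits such a homomorphism, and for $n\geq3$ we leave the general conjecture open.

The paper is organized as follows. Section \ref{Prelim} recalls what we need about higher hereditary algebras. In Section \ref{Regular} we prove the lower bound coming from regular algebras and compare it with the bound coming from ghost ideals. Section \ref{Dominant} contains the main result. In the last section we construct dominant homomorphisms by Koszul duality and give examples that are not coherent.

\section{Higher hereditary algebras}\label{Prelim}
Throughout the paper, $k$ is a perfect field, $\otimes=\otimes_k$ and $D=\Hom_k(-,k)$. The letter $\La$ denotes a finite dimensional $k$-algebra. Modules are left modules unless we say otherwise, and $k$ acts centrally on all bimodules. A ring is called \emph{regular} if it is von Neumann regular. Over such a ring every module is flat, finitely presented modules are projective, and the kernel of a map between finitely generated projective modules is finitely generated projective.

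\begin{para}{\sc $n$-representation infinite algebras.}\label{nRI}
Let $n\geq1$ and $\gldim\La\leq n$. The algebra $\La\neq0$ is \emph{$n$-representation infinite} if all derived tensor powers of the complex of bimodules $\mathbf R\!\Hom_\La(D\La,\La)[n]$ are concentrated in degree zero. In this case we put
\[\theta=\Ext^n_\La(D\La,\La)\cong\Ext^n_{\La^e}(\La,\La^e).\]
The tensor algebra $\Pi=T_\La(\theta)=\bigoplus_{i\geq0}\Pi_i$ is the \emph{preprojective algebra}. We use the following facts from \cite{HIO}.
\begin{itemize}
\item[$(i)$] Multiplication induces $\Pi_i\Lot_\La\Pi_j\cong\Pi_{i+j}$, and all $\Pi_i$ are nonzero.
\item[$(ii)$] Right multiplication induces $\Pi_{j-i}\cong\Hom_\La(\Pi_i,\Pi_j)$, where $\Pi_l=0$ for $l<0$. Moreover, $\Ext^q_\La(\Pi_i,\Pi_j)=0$ for $0<q<n$.
\item[$(iii)$] The algebra $\Pi$ is bimodule $(n+1)$-Calabi--Yau. In particular, every simple graded $\Pi$-module has a resolution of length $n+1$ by finitely generated graded projective modules.
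\end{itemize}
Since $k$ is perfect, $\La$ has projective dimension $n$ over $\La^e$. Hence for every bimodule $Y$ we have
\begin{equation}\label{top}
\HH^n(\La,Y)\cong\theta\otimes_{\La^e}Y.
\end{equation}
\end{para}

\begin{para}{\sc Restriction in Hochschild cohomology.}\label{bar}
Let $\La\to U$ be a homomorphism of $k$-algebras. Let $B_\bullet\to U$ be the bar resolution of $U$, so that $B_j=U^{\otimes(j+2)}$. The augmented complex is contractible as a complex of left $U$-modules.

Tensoring the bar resolution of $\La$ with $U$ on the right gives a resolution $P_\bullet\to U$ by the finitely generated free $\La\otimes U^{\op}$-modules $P_j=\La^{\otimes(j+1)}\otimes U$. There is an evident chain map $c:P_\bullet\to B_\bullet$ over the identity of $U$. For a $U$-bimodule $Y$, composition with $c$ induces the restriction map
\[\HH^m(U,Y)\lrt\HH^m(\La,Y).\]
\end{para}

\section{Regular classes and ghost ideals}\label{Regular}
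The results of this section hold for every finite dimensional algebra. We fix an integer $m\geq1$.

\begin{definition}
We say that $\La$ \emph{has a regular class of degree $m$} if there are a regular $k$-algebra $U$, a homomorphism $\La\to U$ and a $U$-bimodule $Y$ such that the restriction $\HH^m(U,Y)\to\HH^m(\La,Y)$ is nonzero.
\end{definition}

Regularity enters through the following lemma.

\begin{lemma}\label{pd}
Let $\Ga$ be a finite dimensional algebra, $U$ a regular $k$-algebra and $R=\Ga\otimes U^{\op}$. Let $N$ be an $R$-module which is finitely generated projective over $U$ and has projective dimension at most $d$ over $\Ga$. Then $N$ has a resolution of length at most $d$ by finitely generated projective $R$-modules.
\end{lemma}

\begin{proof}
An epimorphism $R^a\to N$ splits over $U$, so its kernel is again finitely generated projective over $U$. Hence $N$ has a resolution by finitely generated free $R$-modules. Its $d$th syzygy $Q$ is finitely presented over $R$ and projective over $\Ga$. We show that $Q$ is projective over $R$.

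Let $J$ be the radical of $\Ga$. The algebra $\Ga/J$ is separable, so every module over $R/JR=(\Ga/J)\otimes U^{\op}$ is a summand of a module induced from $U^{\op}$, and is therefore flat. Thus $R/JR$ is regular, and $Q/JQ$ is projective over it.

As $JR$ is nilpotent, there are a finitely generated projective $R$-module $P$ and an epimorphism $P\to Q$ which is an isomorphism modulo $J$. Its kernel $K$ satisfies $K=JK$, because $\Tor_1^\Ga(\Ga/J,Q)=0$. So $K=0$.
\end{proof}

\begin{theorem}\label{bound}
If $\La$ has a regular class of degree $m$, then $\repdim\La\geq m+2$.
\end{theorem}

\begin{proof}
Let $M$ be a generator-cogenerator such that $\Ga=\End_\La(M)^{\op}$ has global dimension at most $m+1$. Let $\La\to U$ be a homomorphism to a regular algebra. We show that restriction vanishes in degree $m$.

Put $N=\Hom_\La(M,U)$. A finite presentation of $M$ exhibits $N$ as the kernel of a map $U^a\to U^b$ of right $U$-modules. So $N$ is finitely generated projective over $U$. Every injective $\La$-module is a summand of a direct sum of copies of $M$. Hence an injective copresentation of ${}_\La U$ exhibits $N$ as the kernel of a map between projective $\Ga$-modules. So $N$ has projective dimension at most $m-1$ over $\Ga$.

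Take the resolution of $N$ given by Lemma \ref{pd}. Since $M$ is a generator, it is projective over $\Ga$ and $M\otimes_\Ga N\cong U$. Applying $M\otimes_\Ga-$ we get an exact sequence of $\La\otimes U^{\op}$-modules
\[0\lrt X_{m-1}\lrt\cdots\lrt X_0\lrt U\lrt0,\qquad X_j\in\add(M\otimes U).\]

We now use the notation of \ref{bar}. The functor $\Hom_{\La\otimes U^{\op}}(M\otimes U,-)=\Hom_\La(M,-)$ keeps the augmented complex $B_\bullet\to U$ exact, since this complex is contractible over $\La$. So the identity of $U$ lifts to a chain map $X_\bullet\to B_\bullet$. It also lifts to a chain map $P_\bullet\to X_\bullet$. The composite of these two maps is homotopic to $c$, and it is zero in degree $m$ because $X_m=0$. Hence every $m$-cocycle of $U$ restricts to a coboundary.
\end{proof}

Next we show that Theorem \ref{bound} contains the bounds obtained from ghost extensions. Let $M\in\mmod\La$. An extension in $\mmod\La$ is an \emph{$M$-ghost} if $\Hom_\La(M,-)$ keeps it exact. Thus a Yoneda product of $m$ ghosts is the class of an exact sequence
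\begin{equation}\label{ghost}
0\lrt X'\lrt Z_{m-1}\lrt\cdots\lrt Z_0\lrt X\lrt0
\end{equation}
in $\mmod\La$ which stays exact under $\Hom_\La(M,-)$.

\begin{proposition}\label{compare}
Assume that for every $M\in\mmod\La$ some Yoneda product of $m$ $M$-ghosts is nonzero. Then $\La$ has a regular class of degree $m$.
\end{proposition}

\begin{proof}
Let $U=\prod_X\End_k(X)$, where $X$ runs through representatives of the isomorphism classes in $\mmod\La$. This is a regular algebra, the module structures define a homomorphism $\La\to U$, and every $X$ is a left $U$-module. Assume that restriction from $U$ vanishes in degree $m$. We construct a module $M$ violating the hypothesis.

Let $\Omega$ be the image of the differential $d:B_m\to B_{m-1}$. The epimorphism $B_m\to\Omega$ is a cocycle, so $dc_m=hd$ for some $h:P_{m-1}\to\Omega$. Put
\[c'_j=c_j\ \ (j<m-1),\qquad c'_{m-1}=c_{m-1}-h,\qquad c'_j=0\ \ (j\geq m).\]
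Then $c':P_\bullet\to B_\bullet$ is a chain map over the identity of $U$.

Put $W_j=0$ for $j\geq m$. Each $P_j$ is finitely generated. So, by descending induction on $j$, we may choose finite dimensional left $\La$-submodules $W_j\subseteq U^{\otimes(j+1)}$ such that $W_j\otimes U$ contains both $c'(P_j)$ and $d(W_{j+1}\otimes U)$. Then $c'$ factors through the subcomplex $W_\bullet\otimes U$. Set $M=\bigoplus_jW_j$.

For $X\in\mmod\La$, applying $-\otimes_UX$ gives chain maps
\[P_\bullet\otimes_UX\lrt W_\bullet\otimes X\lrt X,\]
whose composite is a projective resolution of $X$. The middle complex has terms in $\add M$ and vanishes in degree $m$. If \eqref{ghost} stays exact under $\Hom_\La(M,-)$, then $W_\bullet\otimes X\to X$ lifts to it. The resulting comparison map from the projective resolution to \eqref{ghost} is zero in degree $m$. So the class of \eqref{ghost} is zero.
\end{proof}

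\section{Dominant homomorphisms}\label{Dominant}
In this section we find regular classes on two kinds of $n$-representation infinite algebras and then pull them back. For the use of coherent preprojective algebras in this subject, see \cite{Mi} and \cite{HIO}.

\begin{proposition}\label{coherent}
Let $\La$ be $n$-representation infinite and assume that $\Pi$ is right graded coherent. Then $\La$ has a regular class of degree $n$.
\end{proposition}

\begin{proof}
Let $S$ be a simple graded $\Pi$-module concentrated in degree zero, with minimal graded projective resolution
\[0\lrt F^{(n+1)}\lrt\cdots\lrt F^{(0)}\lrt S\lrt0.\]
For $i\geq1$, its part of degree $i$ is an exact sequence of $\La$-modules
\[C_i:\quad0\lrt F^{(n+1)}_i\lrt\cdots\lrt F^{(1)}_i\lrt F^{(0)}_i\lrt0,\]
with terms in $\add\{\Pi_j\mid j\geq0\}$.

We claim that the class of $C_i$ in $\Ext^n_\La$ is nonzero. By \ref{nRI}$(ii)$, the natural map $F_0\to\Hom_\La(\Pi_i,F_i)$ is bijective for every finitely generated graded projective module $F$ generated in nonnegative degrees. As $F^{(1)}_0\to F^{(0)}_0$ is not surjective, the epimorphism $F^{(1)}_i\to F^{(0)}_i$ does not split. Put $X=F^{(0)}_i$ and let $K_j$ be the kernel of $F^{(j)}_i\to F^{(j-1)}_i$. We have found a nonzero class in $\Ext^1_\La(X,K_1)$. By \ref{nRI}$(ii)$, the connecting maps $\Ext^j_\La(X,K_j)\to\Ext^{j+1}_\La(X,K_{j+1})$ are injective for $1\leq j<n$. The claim follows.

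Now let $M\in\mmod\La$. The graded right $\Pi$-module $N=\Hom_\La(M,\Pi)$ is the kernel of a map between finitely generated free modules. By coherence it has a resolution by finitely generated graded projective modules. So each $\Tor_j^\Pi(N,S)$ is finite dimensional. Since
\[\Hom_\La(M,F^{(j)})\cong N\otimes_\Pi F^{(j)},\]
the homology groups of $\Hom_\La(M,C_i)$ are $\Tor^\Pi_j(N,S)_i$ for $0\leq j\leq n+1$. They vanish for $i\gg0$. Hence Proposition \ref{compare} applies.
\end{proof}

\begin{definition}
We say that $\Pi$ \emph{has a regular localization} if it has a left and right Ore set $\Sigma$ of homogeneous non-zero-divisors, containing an element of positive degree, such that the degree zero part of $Q=\Sigma^{-1}\Pi$ is a regular ring.
\end{definition}

\begin{proposition}\label{ore}
Let $\La$ be $n$-representation infinite and assume that $\Pi$ has a regular localization. Then $\La$ has a regular class of degree $n$.
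\end{proposition}

\begin{proof}
Put $U=Q_0$. The ring $Q$ is flat over $\Pi$, and $\Pi_{\geq1}$ contains a unit of $Q$. So $\La\Lot_\Pi Q=0$. Tensoring the triangle $\theta\Lot_\La\Pi\to\Pi\to\La\to$ with $Q$ gives $\theta\Lot_\La Q_j\cong Q_{j+1}$ for all $j$. Hence multiplication induces $\Pi_i\Lot_\La U\cong Q_i$ for all $i\geq0$.

As a right $\La$-module, $U$ is the directed union of the submodules $s^{-1}\Pi_{\deg s}\cong\Pi_{\deg s}$, for $s\in\Sigma$. Therefore multiplication induces $U\Lot_\La U\cong U$. It follows that $U\otimes_\La P_\bullet$ is a free bimodule resolution of $U$. So the restriction $\HH^n(U,Y)\to\HH^n(\La,Y)$ is bijective for every $U$-bimodule $Y$. By \eqref{top},
\[\HH^n(\La,U\otimes U)\cong U\otimes_\La\theta\otimes_\La U\cong U\otimes_\La Q_1.\]
This group maps onto $Q_1\supseteq\Pi_1\neq0$, so it is nonzero.
\end{proof}

\begin{definition}
A homomorphism $\La\to\La'$ of finite dimensional algebras is \emph{$n$-dominant} if the restriction $\HH^n(\La',Y)\to\HH^n(\La,Y)$ is injective for every $\La'$-bimodule $Y$.
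\end{definition}

We can now prove the main result. Its finiteness hypotheses concern only the target of the homomorphism.

\begin{theorem}\label{main}
Let $\La\to\La'$ be an $n$-dominant homomorphism, where $\La'$ is $n$-representation infinite. Assume that the preprojective algebra of $\La'$ is right graded coherent or has a regular localization. Then $\repdim\La\geq n+2$.
\end{theorem}

\begin{proof}
By Proposition \ref{coherent} or Proposition \ref{ore}, there are a homomorphism $\La'\to U$ to a regular algebra and a $U$-bimodule $Y$ such that the first map in
\[\HH^n(U,Y)\lrt\HH^n(\La',Y)\lrt\HH^n(\La,Y)\]
is nonzero. The second map is injective. So $\La$ has a regular class of degree $n$, and Theorem \ref{bound} applies.
\end{proof}

\section{Beilinson algebras}\label{Beilinson}
The purpose of this section is to turn dominance into a condition on a finite dimensional algebra that can be checked by inspection. For Koszul duality we refer to \cite{PP}.

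\begin{setup}\label{koszul}
Let $A$ be a connected Koszul algebra whose dual $E=A^!$ is a Frobenius algebra with top degree $n+1$. Equivalently, $A$ is a Koszul Artin--Schelter regular algebra of global dimension $n+1$, with no condition on growth \cite{Sm}.

The \emph{Beilinson algebra} $\nabla A$ is the triangular matrix algebra $(A_{j-i})_{0\leq i,j\leq n}$, with diagonal idempotents $e_0,\ldots,e_n$. By Minamoto and Mori \cite{MM}, see also \cite{HIO}, it is $n$-representation infinite. Moreover, its preprojective algebra and $A$ have equivalent categories of graded modules. In particular, one of them is graded coherent if and only if the other is.

Fix a linear form $\lambda$ on $E$ which is nonzero on $E_{n+1}$ and zero in all other degrees. The Nakayama automorphism $\nu$ is defined by $\lambda(\alpha\beta)=\lambda(\beta\nu(\alpha))$.
\end{setup}

\begin{definition}
Let $A'$ be a second algebra as in Setup \ref{koszul}, with the same $n$. We say that $A$ \emph{dominates} $A'$ if $E'=(A')^!$ is isomorphic to a graded subalgebra of $E$ which is stable under $\nu$.
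\end{definition}

\begin{lemma}\label{split}
If $A$ dominates $A'$, then there is an $n$-dominant homomorphism $\nabla A\to\nabla A'$.
\end{lemma}

\begin{proof}
Identify $E'$ with its image in $E$. As $E'_{n+1}=E_{n+1}$, the form $\lambda$ restricts to a Frobenius form on $E'$. Hence $E=E'\oplus L$ as graded vector spaces, where
\[L=\{\alpha\in E\mid\lambda(\alpha E')=0\}.\]
Clearly $LE'\subseteq L$. For $\alpha\in L$ and $\beta,\gamma\in E'$ we have $\lambda(\gamma\alpha\beta)=\lambda(\alpha\beta\nu(\gamma))=0$, so also $E'L\subseteq L$. Thus $E'$ is a summand of $E$ as a graded $E'$-bimodule.

Extend a basis $\xi_1,\ldots,\xi_r$ of $E'_1$ to a basis $(\xi_a)$ of $E_1$, and let $(x_a)$ be the dual basis of $A_1$. The inclusion $E'\subseteq E$ is dual to an epimorphism $A\to A'$ which kills $x_a$ for $a>r$. This epimorphism induces $\nabla A\to\nabla A'$.

The Koszul bimodule resolution, which is functorial in $A$, computes $\HH^*(\nabla A,Y)$ by the complex
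\[C^m(E,Y)=\bigoplus_{i=0}^{n-m}E_m\otimes e_iYe_{i+m}\]
with differential
\[\delta(\alpha\otimes y)=\sum_a\xi_a\alpha\otimes x_ay-(-1)^m\sum_a\alpha\xi_a\otimes yx_a.\]
Here $x_a$ stands for the matrix with $x_a$ in each entry $(i,i+1)$.

Let $Y$ be a $\nabla A'$-bimodule. Restriction is induced by the inclusion $C^*(E',Y)\subseteq C^*(E,Y)$. Only the indices $a\leq r$ contribute to $\delta$, so $\delta$ depends only on the $E'$-bimodule structure of $E$. Hence this inclusion is a split monomorphism of complexes.
\end{proof}

Together with Theorem \ref{main}, the lemma gives the main result of this section.

\begin{theorem}\label{koszulmain}
If $A$ dominates a right graded coherent algebra, then $\repdim\nabla A\geq n+2$.
\end{theorem}

\begin{corollary}\label{cases}
The inequality $\repdim\nabla A\geq n+2$ holds in each of the following cases.
\begin{itemize}
\item[$(a)$] There are $\xi_0,\ldots,\xi_n\in E_1$, spanning a $\nu$-stable subspace, such that $\xi_i^2=0$, $\xi_j\xi_i\in k^\times\xi_i\xi_j$ for all $i,j$, and $\xi_0\cdots\xi_n\neq0$.
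\item[$(b)$] $E$ is anticommutative, that is, $\xi^2=0$ for all $\xi\in E_1$.
\item[$(c)$] $E$ is commutative and its socle is spanned by a product of linear forms of square zero.
\end{itemize}
\end{corollary}

\begin{proof}
In case $(a)$, the elements $\xi_i$ define a homomorphism to $E$ from a quantum exterior algebra on $n+1$ generators. It is nonzero on the simple socle, hence injective. So $A$ dominates a skew polynomial ring, which is noetherian.

In cases $(b)$ and $(c)$, $\nu$ acts on $E_1$ by a sign. In case $(b)$ some product of $n+1$ linear forms is nonzero, since $E$ is generated in degree one. So both cases follow from $(a)$.
\end{proof}

\begin{example}
Let $\Delta$ be a flag simplicial $n$-sphere whose vertices can be properly coloured with $n+1$ colours. For instance, take the barycentric subdivision of any simplicial $n$-sphere. Let $E$ be the quotient of its face ring by the $n+1$ sums of the variables of one colour. Then $E$ is Koszul and Gorenstein with top degree $n+1$, see \cite{PP, St}.

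Multiplying the sum of one colour by a variable of that colour shows that every variable has square zero in $E$. So Corollary \ref{cases}$(c)$ applies to $A=E^!$.
\end{example}

\begin{example}
We give examples that are not coherent. Let
\[S=k\langle a_1,a_2,a_3,b_1,b_2,b_3\rangle\big/\Big(\sum_i[a_i,b_i]\Big).\]
Its Koszul dual is the cohomology ring of a closed orientable surface of genus three. Let $C$ be any noetherian Koszul Artin--Schelter regular algebra, such as a Sklyanin algebra, and put $A=C\otimes S\otimes S$.

In each of the two cohomology rings, the classes dual to $a_1$ and $b_1$ generate an exterior algebra containing the socle. Together with $C^!$, these two exterior algebras generate a $\nu$-stable subalgebra of $A^!$. So $A$ dominates the noetherian algebra $C[t_1,\ldots,t_4]$, and Theorem \ref{koszulmain} applies.

On the other hand, let $F=k\langle a_1,a_2,a_3\rangle$ and let $V$ be the span of its generators. By the Poincar\'e--Birkhoff--Witt theorem, $A$ is free over its subalgebra $F\otimes F\cong F^e$. The module
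\[G=F/(Va_1,\,a_3V)\]
is finitely presented over $F^e$. Its elements $a_1a_2^ja_3$, for $j\geq0$, are linearly independent and are killed by $V$ on both sides. Hence
\[\Tor_2^{F^e}(G,k)=\ker\big(V\otimes G\otimes V\lrt(V\otimes G)\oplus(G\otimes V)\big)\]
is infinite dimensional. The same holds for the $A$-module induced from $G$. So neither $A$ nor the preprojective algebra of $\nabla A$ is graded coherent.
\end{example}

\begin{remark}
By Theorem \ref{bound}, the conjecture of Herschend, Iyama and Oppermann over perfect fields would follow if every $n$-representation infinite algebra had a regular class of degree $n$. We have not been able to prove this. By Proposition \ref{compare}, any proof of the conjecture by products of ghost extensions would prove it as well.
\end{remark}

\end{document}
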